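# The Desarguesian spreads on the point set of a linear set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field reduction turns a linear set $L$ of rank $t$ in $\mathrm{PG}(r-1,q^t)$ into a point set $Q$ of $\mathrm{PG}(rt-1,q)$, covered by two natural families of $(t-1)$-subspaces. For scattered $L$, $r=2$ and $t\ge3$, Havlicek and Zanella proved that a projectivity maps the first family to the second if and only if $L$ is of pseudoregulus type. We show that a much weaker hypothesis suffices: unless $L$ is of pseudoregulus type, $Q$ is a union of members of only one Desarguesian spread. We also classify these spreads in every dimension $r\ge 3$, and decide when two point sets $Q$ are equivalent. For $q\ge3$, scatteredness is replaced by the existence of a single point of weight one.

## 1. Introduction

### Notation

Let $k=\mathbb F_q$ and $F=\mathbb F_{q^t}$, with Frobenius map $\sigma:x\mapsto x^q$, trace $\mathrm{Tr}$ and norm $\mathrm N$. Let $V=F^r$ with $r\ge2$. Throughout, $U$ is a $t$-dimensional $k$-subspace that spans $V$ over $F$.

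The *linear set* of $U$ is $L=L_U=\{Fu:0\ne u\in U\}$. The *weight* of the point $Fu$ is $\dim_k(Fu\cap U)$, and $U$ is *scattered* if all weights are one. Put
$$\mathcal U=\{Fu:0\ne u\in U\},\qquad \mathcal U'=\{hU:h\in F^\times\},\qquad Q=\{hu:h\in F,\ u\in U\}.$$
We view $Q$ as a point set of $\mathrm{PG}(rt-1,q)$, and $\mathcal U,\mathcal U'$ as families of $(t-1)$-subspaces with union $Q$.

A *spread field* is a $k$-subalgebra $K\subseteq\mathrm{End}_k(V)$ that is a field of order $q^t$. The Desarguesian $(t-1)$-spreads are the sets $\mathcal D(K)=\{Kv:v\neq0\}$, and $\mathcal D(K)$ determines $K$. We call $K$ and $\mathcal D(K)$ *compatible* with $Q$ if $Q$ is a union of members of $\mathcal D(K)$. The standard spread $\mathcal D(F)$ is always compatible.

For an $r$-subset $I$ of $\mathbb Z/t$, put
$$U_I=\{(x^{q^i})_{i\in I}:x\in F\},\qquad K_I=\{\mathrm{diag}(a^{q^i})_{i\in I}:a\in F\}.$$
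Write $L_I$ and $Q_I$ for the corresponding $L$ and $Q$. Every point of $L_I$ has weight $\gcd(t,I-I)$. Call $I$ *symmetric* if $I=n-I$ for some $n$.

For $r=2$, the set $L$ is of *pseudoregulus type* if it is projectively equivalent to $L_{\{0,1\}}$. If $\gcd(m,t)=1$, then
$$Q_{\{0,m\}}=\{(x,y):\mathrm N(x)=\mathrm N(y)\}.\tag{1}$$

### Previous results

**Theorem (Havlicek–Zanella [6]).** *Let $r=2$, $t\ge3$, and let $U$ be scattered. Then $L$ is of pseudoregulus type if and only if a projectivity of $\mathrm{PG}(2t-1,q)$ maps $\mathcal U$ onto $\mathcal U'$.*

To my knowledge this has remained the strongest characterization of its kind. The closest related results are the following.

- Lavrauw, Sheekey and Zanella [7] found $t$ families of subspaces partitioning the particular hypersurface (1), and studied its stabilizer. For $q\ge t$ they showed that it has no other maximal subspaces.
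- Csajbók and Zanella [4] characterized pseudoregulus type by the centre of a projection of a subgeometry. Higher-dimensional relatives of the sets $L_I$ are studied in [8].
- For $r=2$, with $k$ the maximum field of linearity, Pepe [9] determined the $t$-dimensional subspaces $W$ with $L_W=L_U$. A member $W$ of a second spread on $Q$ satisfies only $L_W\subseteq L_U$.
- Cossidente, Marino, Pavese, Santonastaso and Sheekey [2] showed that two Desarguesian spreads sharing $r+1$ members in general position meet in the field reduction of a subgeometry. The spreads considered here need not share any member.

### New results

**Theorem 1.** *Let $r=2$ and $t\ge3$. Suppose that $U$ is scattered, or that $q\ge3$ and $L$ has a point of weight one. The following are equivalent.*

- (a) *$L$ is of pseudoregulus type.*
- (b) *A projectivity of $\mathrm{PG}(2t-1,q)$ maps $\mathcal U$ onto $\mathcal U'$.*
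- (c) *Some collineation of $\mathrm{PG}(2t-1,q)$ preserves $Q$ but not $\mathcal U$.*
- (d) *$\mathcal U'$ is contained in a Desarguesian spread.*
- (e) *Some Desarguesian spread other than $\mathcal D(F)$ is compatible with $Q$.*

*If these fail, every collineation preserving $Q$ is induced by $\Gamma\mathrm L(2,q^t)$. If they hold and $q\ge3$, there are exactly $t$ compatible Desarguesian spreads.*

The Havlicek–Zanella theorem is (a)⇔(b) for scattered $U$. Theorem 1 comes from a classification valid in all dimensions, under the following hypothesis.

> **(H)** Either $q\ge3$ and $L$ has a point of weight one, or $q=2$, $r\ge3$ and $U$ is scattered.

**Theorem 2.** *Assume (H). A spread field $K$ is compatible with $Q$ if and only if one of the following holds.*

- (i) *$K=gFg^{-1}$ for some $g\in\mathrm{GL}_k(V)$ that fixes every member of $\mathcal U$. Moreover, either $K=F$, or in suitable coordinates $U\subseteq E^r$ for a field $k\subseteq E\subsetneq F$.*
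- (ii) *$r\ge3$, and in suitable coordinates $U=U_I$ and $K=K_I$.*
- (iii) *$r=2$, and in suitable coordinates $U=U_{\{0,m\}}$ and $K=K_{\{0,s\}}$, where $\gcd(m,t)=1$ and $s\ne0$.*

In particular, for $r\ge3$ every compatible spread contains $\mathcal U$ or $\mathcal U'$.

**Theorem 3.** *Suppose that $U$ is scattered or satisfies (H).*

1. *Let $L^*$ be any point set of $\mathrm{PG}(r-1,q^t)$, and let $Q^*$ be the union of the corresponding members of $\mathcal D(F)$. A collineation of $\mathrm{PG}(rt-1,q)$ maps $Q^*$ to $Q$ if and only if either $L^*$ is $\mathrm{P\Gamma L}(r,q^t)$-equivalent to $L$, or $U=U_I$ in suitable coordinates and $L^*$ is equivalent to $L_{-I}$.*
2. *Let $r\ge3$. The following are equivalent: some collineation preserves $Q$ but not $\mathcal U$; some projectivity maps $\mathcal U$ onto $\mathcal U'$; in suitable coordinates $U=U_I$ with $I$ symmetric.*

### Method

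We describe the dual of $Q$ by a determinant $P$. The dual rank-metric code is as in [10], and similar determinants appear in [9]. Over a small field, a linear map that preserves the zeros of a polynomial need not preserve the polynomial. In our situation it does preserve $P^{q-1}$ modulo $q$-th powers. This places every compatible field in a single Lie algebra, whose structure we restrict in Sections 4 and 5.

Section 6 uses a factorization of $\partial_xP\,\partial_yP-P\,\partial_x\partial_yP$ that is familiar from the principal minor problem; see for example [1].

## 2. The determinant

In Sections 2–6 we assume that $L$ has a point of weight one.

Let $C=\mathrm{Hom}_F(V,F)$. The nondegenerate pairing $\mathrm{Tr}(c(v))$ assigns to each $X\in\mathrm{End}_k(V)$ a transpose $X^{\mathsf T}\in\mathrm{End}_k(C)$. For $F$-linear $X$ this is the usual transpose. Put
$$Z=\{c\in C: c|_U\text{ is not injective}\}.$$

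**Lemma 4.** *If $g\in\mathrm{GL}_k(V)$ preserves $Q$, then $g^{\mathsf T}$ preserves $Z$.*

*Proof.* Suppose $c\ne0$ vanishes on exactly $n_c$ points of $L$. The $k$-hyperplane $\ker(\mathrm{Tr}\circ c)$ then contains
$$1+|L|(q^{t-1}-1)+n_c(q^t-q^{t-1})$$
vectors of $Q$. Hence $g^{\mathsf T}$ preserves $n_c$. Finally, $c\in Z$ means $n_c>0$. ∎

**Lemma 5.** *For every $F$-subspace $\Pi\subseteq V$, some $c$ in the annihilator $\Pi^0\subseteq C$ satisfies $U\cap\ker c=U\cap\Pi$.*

*Proof.* Each point of $L$ outside $\Pi$ excludes one hyperplane of $\Pi^0$. Since $|L|<|F|$, these hyperplanes do not cover $\Pi^0$. ∎

Let $M=\mathrm{Hom}_k(U,F)$, an $F$-space of dimension $t$. For $m\in M$ and $i\in\mathbb Z/t$, write $m^{(i)}=\sigma^i\circ m$. The nonvanishing of Moore determinants [5, Lemma 3.51] gives:

> **(M)** If $m$ has rank $n$ on a subspace $U_0\subseteq U$, then any $n$ cyclically consecutive maps $m^{(i)}$ are $F$-linearly independent on $U_0$.

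Restriction to $U$ embeds $C$ in $M$. Put $C_i=\{c^{(i)}:c\in C\}\subseteq M$. We identify $C\otimes_kF$ with the external direct sum
$$\widehat C=C_0\oplus\dots\oplus C_{t-1},$$
sending $c\otimes1$ to $\hat c=(c^{(0)},\dots,c^{(t-1)})$. Every $X\in\mathrm{End}_k(C)$ extends $F$-linearly to $\widehat C$, with blocks $X_{ij}:C_j\to C_i$.

Let $S$ be the polynomial ring of $\widehat C$ over $F$. A basis $c_1,\dots,c_r$ of $C$ gives variables $x_{i\nu}$, in which the general element of $C_i$ is $v_i=\sum_\nu x_{i\nu}c_\nu^{(i)}$. Fix a basis of $U$, so that elements of $M$ are row vectors. Define
$$P=\det(v_0,\dots,v_{t-1}),\qquad \Phi=P^{q-1},$$
$$A_i(m)=\det(v_0,\dots,v_{i-1},m,v_{i+1},\dots,v_{t-1}).$$
By (M), $P(\hat c)=0$ exactly when $c\in Z$. So $P\ne0$, by Lemma 5 with $\Pi=0$. Also $P(\hat c)^q=(-1)^{t-1}P(\hat c)$. Hence
$$\Phi(\hat c)=0\ \text{ for }c\in Z,\qquad \Phi(\hat c)=(-1)^{t-1}\ \text{ for }c\notin Z.\tag{2}$$

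We need one auxiliary variety. Let a bar denote extension of scalars to an algebraic closure of $F$, so that $\bar M$ is the dual of $\bar U$. Let $\mathcal X$ consist of the tuples $(u,v_0,\dots,v_{t-1})$ with $u\in\bar U$ such that, for every $i$,
$$\bar C_i(u)\ne0,\qquad v_i\in\bar C_i,\qquad v_i(u)=0.$$
This is a vector bundle over an open subset of $\bar U$ containing $U\setminus\{0\}$. It is therefore irreducible.

Let $\mathcal X^\circ$ be the open subset on which every $t-1$ of the $v_i$ are independent. If $Fu$ has weight one, Lemma 5 gives $c$ with $U\cap\ker c=ku$, and then $(u,\hat c)\in\mathcal X^\circ$ by (M). So $\mathcal X^\circ$ is dense in $\mathcal X$.

At a point of $\mathcal X^\circ$, any $t-1$ of the $v_i$ span the annihilator of $u$. Thus, at that point,
$$A_i(m)=\lambda_i\,m(u)\quad\text{for all }m\in\bar M,\text{ with }\lambda_i\neq0.\tag{3}$$
If $A_i(m)$ is the zero polynomial, then $m(u)$ vanishes on $\mathcal X^\circ$, hence on $\mathcal X$, and so $m=0$. Therefore
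$$\text{each linear map }A_i:M\to S\text{ is injective.}\tag{4}$$

## 3. A Lie algebra containing every compatible field

In Sections 3–6, $K\subseteq\mathrm{End}_k(C)$ denotes the transpose of a compatible spread field. By Lemma 4, $K^\times$ preserves $Z$. Fix a $k$-algebra isomorphism $\kappa:F\to K$.

Let $J\subset S$ be the ideal generated by the $q$-th powers of all linear forms. It is generated by the $q$-th powers of the variables in any linear coordinate system.

**Lemma 6.** *A homogeneous polynomial $f\in S$ that vanishes at every $\hat c$ lies in $J$.*

*Proof.* Use coordinates dual to a $k$-basis of $C$. Write $f=f_0+f_1$, where $f_1\in J$ and all exponents in $f_0$ are less than $q$. Repeatedly replacing $z^q$ by $z$, for each variable $z$, turns $f_1$ into a polynomial $f_2$ of degree less than $\deg f$, with all exponents less than $q$. The reduced polynomial $f_0+f_2$ vanishes on $k^{rt}$, so it is zero. Its part of degree $\deg f$ is $f_0$, so $f_0=0$. ∎

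The space of linear forms on $\widehat C$ is the direct sum of the spaces
$$\Lambda_j=\{\ell:\ \ell\circ\kappa(a)=a^{q^j}\ell\text{ for all }a\in F\},\qquad j\in\mathbb Z/t.$$
This grades $S$ by *$K$-multidegrees* $(d_0,\dots,d_{t-1})$.

**Lemma 7.** *Modulo $J$, the polynomial $\Phi$ equals its component $\Phi'$ of $K$-multidegree $(q-1,\dots,q-1)$.*

*Proof.* By (2), the polynomial $-\sum_{a\in F^\times}\Phi\circ\kappa(a)$ agrees with $\Phi$ at every $\hat c$. By Lemma 6 it is congruent to $\Phi$ modulo $J$. It is the sum of those components of $\Phi$ for which $q^t-1$ divides $\sum_jd_jq^j$.

For such a component put $n_i=\sum_{j=0}^{t-1}d_{i+j}q^j$. Then
$$qn_{i+1}-n_i=d_i(q^t-1),$$
so every $n_i$ is a positive multiple of $q^t-1$. Since $\sum_j d_j=t(q-1)$, we have $\sum_in_i=t(q^t-1)$. Hence every $n_i$ equals $q^t-1$, and every $d_i$ equals $q-1$. ∎

For an endomorphism $X$ of $\widehat C$, let $D_X$ be the derivation of $S$ with $D_X\ell=\ell\circ X$ on linear forms. It preserves $J$. Define
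$$\mathfrak g=\{X\in\mathrm{End}_k(C):D_X\Phi\in F\Phi+J\}.$$
This is a $k$-subspace closed under commutators, since $[D_X,D_Y]=-D_{[X,Y]}$.

**Lemma 8.** *We have $K\subseteq\mathfrak g$, and $K^\times$ normalizes $\mathfrak g$.*

*Proof.* We have $D_{\kappa(a)}\Phi'=-\mathrm{Tr}(a)\Phi'$, so the first claim follows from Lemma 7. For $g\in K^\times$, Lemma 6 gives $\Phi\circ g\equiv\Phi\pmod J$. The second claim now follows from $D_{g^{-1}Xg}(f\circ g)=(D_Xf)\circ g$. ∎

## 4. The off-diagonal blocks

**Proposition 9.** *Assume (H). Let $X\in\mathfrak g$ and $i\ne j$. There is $\mu\in F$ such that $X_{ij}v=\mu v$ in $M$ for all $v\in C_j$. In particular, $X_{ij}=0$ unless $C_i=C_j$.*

*Proof.* Put $Y=X_{ij}$, and let $R$ be the determinant obtained from $P$ by replacing row $i$ with $Yv_j$. Grade $S$ by the degrees in $v_0,\dots,v_{t-1}$. Consider the component of $D_X\Phi$ of degree $q-2$ in $v_i$, degree $q$ in $v_j$, and degree $q-1$ in every other $v_l$. It equals $-P^{q-2}R$, and it lies in the monomial ideal $J$. Therefore
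$$P^{q-2}R=\sum_\nu x_{j\nu}^q\,G_\nu,\tag{5}$$
where the $G_\nu$ do not involve $v_j$.

Call a nonzero $u\in U$ *good* if $(Yv)(u)=0$ for all $v\in C_j$ with $v(u)=0$, and *bad* otherwise. For good $u$ there is $\mu(u)\in F$ with
$$(Yv)(u)=\mu(u)\,v(u)\qquad\text{for all }v\in C_j.$$

It suffices to show that all nonzero $u\in U$ are good. Indeed, if $u,u'$ are $F$-independent, then evaluation at $u$ and at $u'$ gives independent functionals on $C_j$. So additivity gives $\mu(u)=\mu(u+u')=\mu(u')$. Two dependent vectors can be compared with a third, because $U$ spans $V$ and $r\ge2$. Thus $\mu$ is constant.

**Case $q\ge3$.** Fix a point $(u,v_0,\dots,v_{t-1})\in\mathcal X^\circ$. In (5), keep all arguments at these values except the $j$-th, which varies in $\bar C_j$. By (3), $P$ becomes the nonzero linear form $\ell(v)=\lambda_jv(u)$. The right side of (5) becomes the $q$-th power of a linear form $\ell'$.

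Since $q>2$, the form $\ell$ divides $\ell'$. Hence $R$ becomes a scalar multiple of $\ell^2$. Evaluating at $v_j$ and using (3) again gives $\lambda_i(Yv_j)(u)=0$. So $(Yv_j)(u)$ vanishes on $\mathcal X^\circ$, and hence on $\mathcal X$. Every nonzero $u\in U$ is therefore good.

**Case $q=2$, $r\ge3$, $U$ scattered.** For $v,v'\in C_j$, let $B(v,v')$ be the determinant with $Yv$ in row $i$, $v'$ in row $j$, and $v_l$ in each other row $l$. By (5), $B(v,v)$ is additive in $v$. Hence $B(v,v')=B(v',v)$.

Suppose $u$ is bad. Then
$$C_j'=\{v\in C_j:v(u)=(Yv)(u)=0\}$$
has codimension two in $C_j$. So $C_j'=(\Pi^0)^{(j)}$ for a two-dimensional $F$-subspace $\Pi=\Pi(u)$ containing $u$. We claim:

> $(*)$ If $v_l\in C_l$ and $v_l(u)=0$ for all $l\ne i$, and $v_j\in C_j'$, then the $v_l$ $(l\neq i)$ are dependent.

Choose $v\in C_j$ with $v(u)=0\ne(Yv)(u)$. All rows of $B(v_j,v)$ vanish at $u$, so $B(v,v_j)=B(v_j,v)=0$. In $B(v,v_j)$, only the row $Yv$ is nonzero at $u$. The other rows are therefore dependent, which proves $(*)$.

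Write $\dim_k(U\cap\Pi)=n+1$. By Lemma 5, choose $a\in C$ and $b\in\Pi^0$ with
$$U\cap\ker a=ku,\qquad U\cap\ker b=U\cap\Pi.$$
Let $T$ consist of either the first $n$ or the last $n$ of the indices $i+1,\dots,i+t-1$. Put $v_l=a^{(l)}$ for $l\in T$, and $v_l=b^{(l)}$ for the other $l\ne i$.

These $t-1$ vectors are independent. Indeed, $a$ has rank $n$ on $U\cap\Pi$, where $b$ vanishes, so by (M) a linear relation cannot involve the $a^{(l)}$. The remaining $b^{(l)}$ are independent by (M), since $b$ has rank $t-1-n$.

By $(*)$, $j$ belongs to both choices of $T$. Hence $2n\ge t$, that is,
$$\dim_k(U\cap\Pi)\ge t/2+1.$$
For any two bad vectors $u,u'$, the space $U\cap\Pi(u)\cap\Pi(u')$ thus has $k$-dimension at least two. Scatteredness gives $\Pi(u)=\Pi(u')$. So all bad vectors lie in $\Pi$.

Since $r\ge3$, there is $y\in U\setminus\Pi$. Both $y$ and $y+u$ are good, so
$$(Yv)(u)=\mu(y+u)\,v(y+u)-\mu(y)\,v(y)\qquad(v\in C_j).$$
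Taking $v\in C_j'$ with $v(y)\ne0$ gives $\mu(y+u)=\mu(y)$. Then $(Yv)(u)=\mu(y)v(u)$ for all $v$, contradicting the choice of $u$. ∎

## 5. Reduction to two cases

Let $d$ be the least positive integer with $C_d=C_0$. It divides $t$. Put
$$E=\mathbb F_{q^d},\qquad C_E=\{c\in C:c(U)\subseteq E\}.$$
By Galois descent, $C=F\otimes_EC_E$. An $E$-basis of $C_E$ gives coordinates in which $U\subseteq E^r$.

We have $\mathrm{End}_E(C)=\mathcal A\otimes_E\mathcal B$, where
$$\mathcal A=\mathrm{End}_E(F)=\bigoplus_{0\le s<t,\ d\mid s}F\sigma^s,\qquad \mathcal B=\mathrm{End}_E(C_E).$$
We identify $\mathcal A$ with $\mathcal A\otimes1$. It acts on $C\subseteq M$ by $c\mapsto\alpha\circ c$. The element $\alpha=\sum\mu_s\sigma^s$ replaces the row $v_i$ by $\sum_s\mu_s^{q^i}v_{i+s}$. Since the determinant is alternating, $D_\alpha P=\mathrm{Tr}(\mu_0)P$. Thus $\mathcal A\subseteq\mathfrak g$.

**Proposition 10.** *Assume (H). Then $K\subseteq\mathcal A$ or $K\subseteq\mathrm{End}_F(C)$.*

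*Proof.* We first show that
$$\mathfrak g\subseteq\mathcal A\otimes1+1\otimes\mathcal B.\tag{6}$$
For $X\in\mathfrak g$ we have $Xc=\sum_sX_{0s}c^{(s)}$. So Proposition 9 gives
$$\mathfrak g\subseteq\mathcal A+\mathrm{End}_F(C)=\mathcal A\otimes1+F\otimes\mathcal B.$$
If $d=t$, this is (6). Let $d<t$, and choose an $E$-basis $\beta_0=1,\beta_1,\beta_2,\dots$ of $\mathcal B$. Every $X\in\mathfrak g$ has the form $\sum\alpha_\nu\otimes\beta_\nu$ with $\alpha_\nu\in F$ for $\nu\ge1$. Applying this to $[\sigma^d,X]\in\mathfrak g$ gives
$$[\sigma^d,\alpha_\nu]=(\alpha_\nu^{q^d}-\alpha_\nu)\sigma^d\in F\qquad(\nu\ge1).$$
Hence $\alpha_\nu\in E$ for $\nu\ge1$, which proves (6).

Let $x$ generate $K^\times$. By Lemma 8 and (6) we can write
$$x=\alpha\otimes1+1\otimes\beta,\qquad x^{-1}=\alpha'\otimes1+1\otimes\beta'.$$
If $\beta'\in E$, then $x^{-1}\in\mathcal A$, and so $K\subseteq\mathcal A$.

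Suppose $\beta'\notin E$. For every $\gamma\in\mathcal A$, Lemma 8 shows that $\mathfrak g$ contains
$$x\gamma x^{-1}-\gamma=[\alpha,\gamma]\alpha'\otimes1+[\alpha,\gamma]\otimes\beta'.$$
By (6), $[\alpha,\gamma]\in E$ for every $\gamma$. Hence also $[\alpha,\gamma]\alpha=[\alpha,\gamma\alpha]\in E$. If some $[\alpha,\gamma]$ is nonzero, this gives $\alpha\in E$. If all are zero, then $\alpha$ is central, and again $\alpha\in E$. So $x\in1\otimes\mathcal B$ is $F$-linear. ∎

## 6. Fields that commute with $F$

The next result needs only a point of weight one, and holds for every $q$.

**Proposition 11.** *A compatible spread field that is different from $F$ and consists of $F$-linear maps satisfies (ii) or (iii) of Theorem 2.*

*Proof.* As before, let $K$ be its transpose. Since $K\otimes_kF\cong F^t$, there is a basis $c_1,\dots,c_r$ of $C$ with
$$\kappa(a)c_\nu=a^{q^{s_\nu}}c_\nu,\qquad s_\nu\in\mathbb Z/t.$$
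The $s_\nu$ are not all equal, because $K\ne F$. In the corresponding coordinates, $x_{i\nu}\in\Lambda_{i+s_\nu}$.

*Step 1: a grading of $S$.* Since $P$ is multilinear in $v_0,\dots,v_{t-1}$, no monomial of $\Phi$ lies in $J$. So Lemma 7 gives $\Phi=\Phi'$.

Let $\zeta\in\mathbb C$ be a primitive $t$-th root of unity. Grade $S$ by the additive group $\mathbb C$, setting
$$\deg x_{i\nu}=\zeta^{i+s_\nu}.$$
Then $\Phi$ is homogeneous of degree $(q-1)\sum_j\zeta^j=0$. The group $(\mathbb C,+)$ can be totally ordered, so every factor of a nonzero homogeneous polynomial is homogeneous. In particular, $P$ is homogeneous of degree $0$.

Write $\partial_{i\nu}=\partial/\partial x_{i\nu}$. Then $A_i(c_\nu^{(i)})=\partial_{i\nu}P$. For $i\ne j$ we have
$$A_i(c_\nu^{(j)})\,A_j(c_1^{(i)})=\partial_{i1}P\,\partial_{j\nu}P-P\,\partial_{i1}\partial_{j\nu}P.\tag{7}$$
To check this, expand $c_1^{(i)}=\sum_la_lv_l$ and $c_\nu^{(j)}=\sum_lb_lv_l$ over the fraction field of $S$. After division by $P^2$, the identity reads $b_ia_j=a_ib_j-(a_ib_j-a_jb_i)$.

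The left side of (7) is nonzero by (4). The right side is homogeneous of degree $-\zeta^{i+s_1}-\zeta^{j+s_\nu}$. So both factors on the left are homogeneous. For all $i,j$, including $i=j$, it follows that
$$\deg A_i(c_\nu^{(j)})=-\zeta^{j+s_\nu}-\eta_{ij},\tag{8}$$
with $\eta_{ij}\in\mathbb C$ independent of $\nu$.

*Step 2: a grading of $M$.* Put
$$w_{j\nu}=-\frac1t\sum_i\deg A_i(c_\nu^{(j)})\in\mathbb C.$$
Consider the automorphism of $S$ that acts as $\sigma$ on coefficients and sends $x_{i\nu}$ to $x_{i+1,\nu}$. It multiplies degrees by $\zeta$, and it sends $A_i(m)$ to $\pm A_{i+1}(m^{(1)})$. So $w_{j+1,\nu}=\zeta w_{j\nu}$. Together with (8), this gives a constant $\eta\in\mathbb C$ such that
$$w_{j\nu}=\zeta^j(\zeta^{s_\nu}+\eta).$$

For $z\in\mathbb C$, let $M_z$ be the span of those $c_\nu^{(j)}$ with $w_{j\nu}=z$. The sum of the spaces $M_z$ is direct. To see this, take a linear relation among the $c_\nu^{(j)}$, apply $A_0$, and separate the degrees. By (4), the relation splits into relations in each of which $\deg A_0(c_\nu^{(j)})$ is constant. Repeat with $A_1,\dots,A_{t-1}$. In each resulting relation, $w_{j\nu}$ is constant.

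*Step 3: conclusion.* The $s_\nu$ are not all equal, so after renumbering we may assume $\omega:=w_{01}\ne0$. The $t$ vectors $c_1^{(j)}$ lie in the spaces $M_{\zeta^j\omega}$, whose indices are distinct. Since $\dim M=t$, these vectors form a basis of $M$, and every nonzero $M_z$ is spanned by one of them.

In particular, $c_1:U\to F$ is bijective. After rescaling $c_2,\dots,c_r$, there are distinct $i_\nu\in\mathbb Z/t$, with $i_1=0$, such that
$$c_\nu=c_1^{(i_\nu)}\text{ in }M,\qquad \zeta^{s_\nu}=\omega\zeta^{i_\nu}-\eta.\tag{9}$$
In the coordinates $c_1,\dots,c_r$ on $V$, we have $U=U_I$ with $I=\{i_1,\dots,i_r\}$. The spread field is $\{\mathrm{diag}(a^{q^{s_\nu}})_\nu:a\in F\}$.

For $r=2$ this is (iii); the gcd condition follows from the point of weight one.

For $r\ge3$, equation (9) shows that the unit circle and its image under $z\mapsto\omega z-\eta$ have three common points. The two circles coincide, so $\eta=0$. Then $s_\nu-i_\nu$ is constant, and the spread field is $K_I$. This is (ii). ∎

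## 7. Proofs of the theorems

From now on, spread fields act on $V$.

**Proof of Theorem 2.** The fields in (i) and (ii) are clearly compatible. Those in (iii) are compatible by (1).

Conversely, let $K\ne F$ be compatible. By Propositions 10 and 11 we may assume $K^{\mathsf T}\subseteq\mathcal A=\mathrm{End}_E(F)$. Then $E\ne F$. The space $F$ is one-dimensional over $K^{\mathsf T}$, and $E$ commutes with $K^{\mathsf T}$, so $E\subseteq K^{\mathsf T}$. By the Skolem–Noether theorem, $K^{\mathsf T}=\gamma^{-1}F\gamma$ for some $\gamma\in\mathcal A^\times$.

For $u\in U$, the map $c\mapsto\gamma\circ c$ preserves $\{c:c(u)=0\}$. This is the orthogonal complement of $Fu$ under the trace pairing. So $g=\gamma^{\mathsf T}$ fixes every member of $\mathcal U$, and $K=gFg^{-1}$. This is (i). ∎

For the other two theorems, write $U_{-I}=\{(x^{q^{-i}})_{i\in I}:x\in F\}$, and let $\delta$ be the $k$-linear map $(y_i)_{i\in I}\mapsto(y_i^{q^{-i}})_{i\in I}$. Then
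$$\delta\big((hx^{q^i})_i\big)=(xh^{q^{-i}})_i.$$
So $\delta Q_I=Q_{-I}$ and $\delta K_I\delta^{-1}=F$. Also $\delta$ maps the first family of $U_I$ onto the second family of $U_{-I}$. If $I$ is symmetric, a permutation of the coordinates maps $U_{-I}$ to $U_I$. Therefore:

> **(S)** If $U=U_I$ with $I$ symmetric, a projectivity maps $\mathcal U$ onto $\mathcal U'$.

**Proof of Theorem 1.** Assume (a). By (1), $K_{\{0,1\}}$ is compatible in suitable coordinates. Proposition 11 gives coordinates with $U=U_{\{0,m\}}$. Every two-element set is symmetric, so (S) gives (b).

Clearly (b) implies (c) and (d). Each of these implies (e), because $\mathcal U$ is the set of all members of $\mathcal D(F)$ contained in $Q$, and $U\notin\mathcal D(F)$.

Assume (e). If $q=2$, then $L$ is the complement of two points, so (a) holds. Let $q\ge3$. An inclusion $U\subseteq E^2$ with $E\ne F$ would force $[E:k]=t/2$ and $U=E^2$. All weights would then be $t/2>1$, which is excluded. So Theorem 2 puts every compatible $K\ne F$ in case (iii), and (a) follows from (1).

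If (e) fails, every $k$-semilinear bijection preserving $Q$ normalizes $F$, so it is $F$-semilinear.

Finally, let $U=U_{\{0,m\}}$ and $q\ge3$. The residues $0,m,2m$ are distinct modulo $t$. Comparing coefficients in
$$(ax+bx^{q^m})^{q^m}=a'x+b'x^{q^m}$$
shows that the $F$-linear maps preserving $U$ form the field $K_{\{0,m\}}$. Its common eigenlines are the coordinate axes, so $U$ determines the pair of axes. The set of fields $\{K_{\{0,s\}}:s\ne0\}$ depends only on this pair. Together with $F$, there are thus exactly $t$ compatible fields. ∎

**Proof of Theorem 3.** *Part 1.* Sufficiency follows from $\delta Q_I=Q_{-I}$. For necessity, if $q=r=2$, then $L^*$ and $L$ are both complements of two points, so they are equivalent.

Otherwise (H) holds. Let $f$ be a $k$-semilinear bijection with $fQ^*=Q$, and apply Theorem 2 to $K=fFf^{-1}$.

- In cases (i) and (iii), $K=gFg^{-1}$ for some $g$ preserving $Q$. In case (iii), take $g(x,y)=(x,y^{q^s})$. Then $g^{-1}f$ is $F$-semilinear and maps $L^*$ to $L$.
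- In case (ii), $\delta f$ is $F$-semilinear and maps $L^*$ to $L_{-I}$.

*Part 2.* The third condition implies the second by (S), and the second implies the first.

Suppose $f$ preserves $Q$ but not $\mathcal U$, and repeat the preceding argument with $L^*=L$. In case (i), both $g$ and $g^{-1}f$ would preserve $\mathcal U$, which is impossible. So $U=U_I$, and $L_I$ is equivalent to $L_{-I}$. It remains to show that this forces $I$ to be symmetric.

Let $f_1$ be an $F$-semilinear bijection with $f_1Q_I=Q_{-I}$. Coordinatewise field automorphisms preserve $U_I$, so we may assume that $f_1$ is $F$-linear. The field $K'=f_1K_If_1^{-1}$ is $F$-linear, differs from $F$, and is compatible with $Q_{-I}$. By Proposition 11, applied to the scattered subspace $U_{-I}$, it preserves $U_{-I}$. So the members of $\mathcal D(K')$ in $Q_{-I}$ are the spaces $hU_{-I}$. One of them is $f_1U_I$, and after scaling $f_1$ we have $f_1U_I=U_{-I}$.

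There is thus a bijective $q$-polynomial $\psi(x)=\sum_nb_nx^{q^n}$ such that, for each $i\in I$, the map $\psi(x)^{q^{-i}}$ is an $F$-linear combination of the maps $x^{q^{i'}}$ with $i'\in I$. Choosing $n$ with $b_n\neq0$ gives $n-I\subseteq I$. So $I$ is symmetric. (This last step is the equivalence criterion for monomial codes in [3].) ∎

## 8. Sharpness and scope

1. The second alternative in Theorem 3(1) is needed. For $t\ge6$ the set $I=\{0,1,3\}$ is not symmetric, since its cyclic gaps $1,2,t-3$ are distinct. By the last proof, $L_I$ and $L_{-I}$ are inequivalent scattered linear sets of $\mathrm{PG}(2,q^t)$. Their point sets $Q_I$ and $Q_{-I}$ are nevertheless projectively equivalent.

2. The only scattered case outside (H) is $q=r=2$, and there Theorem 2 fails for $t\ge3$. The set $Q=\{(x,y):xy\neq0\}\cup\{0\}$ is preserved by $\mathrm{GL}(t,2)\times\mathrm{GL}(t,2)$, which produces further compatible spreads. Theorems 1 and 3 include this case.

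3. No claim is made for ranks other than $t$, for linear sets with no point of weight one, or for non-scattered linear sets when $q=2$.
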